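\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[On the Main Conjecture over Function Fields]
{On the Main Conjecture for Class Groups of Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

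\begin{abstract}
We give a short proof that the Stickelberger element of a
$\Z_p^d$-extension of a global function field of characteristic $p$
generates, up to explicit Euler factors, the characteristic ideal of
the class group. Both sides are read off from one matrix. The proof
uses no Jacobians, no \'etale or crystalline cohomology, and no case
of the conjectures of Brumer--Stark and Gross.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

We give a direct proof of Iwasawa's main conjecture for class groups
of function fields, in the form stated by Kueh, Lai and Tan
(\cite{klt}). After removing some places we present the curve as an
\'etale cover of the affine line. The Frobenius map then becomes an
explicit matrix over a group ring. The traces of its powers give the
Stickelberger element, and its fixed vectors give the class group.

Throughout, $k$ is a global function field with constant field $\F_q$
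of characteristic $p$, and $S$, $T$ are disjoint non-empty finite sets
of places of $k$. For an abelian extension $K/k$ unramified at $v$, we
write $\sigma_v\in\Gal(K/k)$ for the Artin symbol and
$[v]=\sigma_v^{-1}$ for the geometric Frobenius. If $K/k$ is finite
and unramified outside $S$, with group $G$, then
\begin{equation}\label{e:Theta}
\Theta_{K/k,S,T}(u)=\prod_{v\notin S}(1-[v]u^{\deg v})^{-1}
\prod_{v\in T}(1-[v](qu)^{\deg v})
\end{equation}
lies in $\Z[G][u]$ (\cite{tate}, Chap.~V; \cite{gross}). Its value at
$u=1$ is the Stickelberger element $\theta_{K/k,S,T}$.

Consider an extension $k_\infty/k$, unramified outside $S$, with
Galois group $\Gamma\simeq\Z_p^d$, $d\geq1$. Its $n$'th layer $k_n$
has group $\Gamma_n=\Gamma/\Gamma^{p^n}$ over $k$. The elements
$\theta_{k_n/k,S,T}$ are compatible and define
$\theta_{k_\infty/k,S,T}\in\Lambda_\Gamma=\Z_p[[\Gamma]]$. We write
$\Cl_{K,p}$ for the $p$-part of the group of divisor classes of degree
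zero of $K$, with its natural Galois action, and we form
$\Cl_{k_\infty,p}=\varprojlim\Cl_{k_n,p}$ by means of the norms. A
finitely generated torsion $\Lambda_\Gamma$-module $M$ has the
characteristic ideal
$\chi_\Gamma(M)=\prod_\wp\wp^{\operatorname{length}M_\wp}$, where
$\wp$ runs through the primes of height one.

Let $k^c$ be the constant $\Z_p$-extension of $k$. By class field
theory, $k_\infty/k$ is everywhere unramified only if $k_\infty=k^c$.
Let $\Fr\in\Gal(k^c/k)$ be the geometric Frobenius, so that
$[v]=\Fr^{\deg v}$ on $k^c$.

\begin{main}
Let $k_\infty/k$, $S$ and $T$ be as above, and suppose that no place
of $S$ splits completely in $k_\infty$. Write $S_0$ for the set of
places of $S$ which are unramified in $k_\infty$, and set
$$
\delta=\begin{cases}
\prod_{v\in S_0}(1-[v]) & \text{if } S_0\neq S,\\[2pt]
(1-\Fr)^{-1}\prod_{v\in S_0}(1-[v]) & \text{if } S_0=S.
\end{cases}
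$$
Then $\Cl_{k_\infty,p}$ is finitely generated and torsion over
$\Lambda_\Gamma$, and
$$(\theta_{k_\infty/k,S,T})=(\delta)\cdot\chi_\Gamma(\Cl_{k_\infty,p}).$$
\end{main}

\noindent
{\bf Remarks}: \quad
In \cite{klt} the element $[v]$ is just called the Frobenius. With the
natural action on divisors it must be the geometric one. Indeed, if
$k$ is the function field of an elliptic curve with a rational point
of order $p$ and unit root $\alpha$, then $\Cl_{k^c,p}$ has
characteristic ideal $(1-\alpha\Fr)\neq(1-\alpha\Fr^{-1})$.
Equivalently, one may use the arithmetic Frobenius and let $\Gamma$
act through inverses. The hypothesis on splitting serves only to make
$\delta$ non-zero.

The proof in \cite{klt} combines the Brumer--Stark theorem for
function fields, the $p$-part of Gross's refined class number formula,
and a descent along a chain of $\Z_p$-extensions in which pseudo-null
modules have to be computed. The other known approaches are
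cohomological. Crew (\cite{crew}) had earlier obtained a main
conjecture for class groups from the abelian case of Katz's conjecture
on $p$-adic \'etale cohomology, a conjecture proved in general by
Emerton and Kisin (\cite{ek}). Burns, Lai and Tan deduce the theorem
from Burns's work on leading terms of geometric $L$-functions
(\cite{burns}). For Drinfeld modular towers, Bley and Popescu
(\cite{bp}) compute the Fitting ideal of a Ritter--Weiss type module
from the theorem of Greither and Popescu on Picard $1$-motives
(\cite{gp}); our Lemma \ref{l:nabla} is a statement of the same kind.
We assume no result that relates $L$-functions to class groups or to
cohomology, not even the class number formula. Besides commutative
algebra we need the Riemann--Roch theorem, Hilbert's Theorem 90 and
unramified class field theory.

The individual devices are known, and our contribution is to combine
them into a short proof. Lemma \ref{l:adm} is a form of an observation
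of Katz (\cite{katz}, see also \cite{ked}). Lemma \ref{l:dwork} is a
case of Dwork's trace formula (\cite{dwork}), which has been used with
coefficients in an Iwasawa algebra in \cite{lw,bcku}. Cutting a
contracting Frobenius operator down to a finite matrix, here on local
functions modulo global ones, follows Anderson and Taelman
(\cite{and,tae}). The idea of reaching $p$-adic \'etale invariants
through modules with a Frobenius also underlies \cite{ek}, the closest
earlier work in method. Adjoining $k^c$ and then specializing is done
for Selmer groups in \cite{lltt}.

The paper is arranged as follows. Section \ref{s:det} expresses the
Stickelberger element of a finite layer as a determinant. Section
\ref{s:class} relates the same matrix to the class groups, and Section
\ref{s:end} deduces the Main Theorem.

\section{The Stickelberger element as a determinant}\label{s:det}

In this section we construct a finite module whose Fitting ideal is
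generated by the Stickelberger element (Corollary \ref{c:fitt}). For a
finite extension $K/k$, let $S(K)$ be the set of places of $K$ over
$S$, and let $\cO_{K,S}$ be the ring of functions regular outside
$S(K)$. We denote by $\#$ the involution $g\mapsto g^{-1}$ of a
commutative group ring. The Pontryagin dual $M^\vee$ of a Galois
module $M$ carries the action $(g\psi)(y)=\psi(g^{-1}y)$. For a
$p$-adically complete ring $R$, we write $R\langle x\rangle$ for the
ring of power series whose coefficients tend to $0$.

\subsection{Admissible sets of places}

\begin{definition}
The set $S$ is called admissible if it is the set of poles of a
function $x\in k$ such that $\cO_{k,S}$ is finite and \'etale over
$\F_p[x]$.
\end{definition}

\begin{lemma}\label{l:adm}
Every $S$ is contained in an admissible set $\tilde S$.
\end{lemma}

\begin{proof}
Take $y\in k$ with $dy\neq0$, and let $\tilde S$ consist of $S$, the
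poles of $y$ and the zeros of $dy$. By the Riemann--Roch theorem there
is a $z\in k$ whose set of poles is $\tilde S$. For large $j$ the
function $x=y+z^{p^j}$ has the same set of poles, so
$\cO_{k,\tilde S}$ is the integral closure of $\F_p[x]$ in $k$. It is
\'etale over $\F_p[x]$ because $dx=dy$ has no zero outside $\tilde S$.
\end{proof}

Until the end of Section \ref{subs:nabla} we assume that $S$ is
admissible, and we fix $x$. Let $K/k$ be a finite abelian
$p$-extension unramified outside $S$, and put
$$G=\Gal(K/k),\qquad R=\Z_p[G],\qquad R_m=R/p^m,\qquad r=[k:\F_p(x)].$$

\begin{lemma}\label{l:free}
The module $\cO_{K,S}$ is free of rank $r$ over $\F_p[x][G]$.
\end{lemma}

\begin{proof}
As $\cO_{K,S}$ is unramified over $\cO_{k,S}$, it contains an element
$b$ of trace $1$. In the commutative group ring $\cO_{K,S}[G]$, the
element $\beta=\sum_g g(b)g^{-1}$ satisfies
$\beta^{|G|}=\sum_g g(b)^{|G|}=1$. Hence the matrix
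$(gh^{-1}(b))_{g,h}$ of multiplication by $\beta$ is invertible. The
conjugates of $b$ thus have unit discriminant, and they form a basis
of $\cO_{K,S}$ over $\cO_{k,S}$. The latter ring is free of rank $r$
over $\F_p[x]$.
\end{proof}

\subsection{The Frobenius matrix}\label{subs:matrix}

By a \emph{lift} of a noetherian $\F_p$-algebra $B$ we mean a
$p$-adically complete ring $\cB$ without $p$-torsion, with $\cB/p=B$,
together with an endomorphism $\phi$ which reduces to the $p$'th power
map. We recall that reduction modulo $p$ is an equivalence from finite
\'etale $\cB$-algebras to finite \'etale $B$-algebras (\cite{ega},
18.3.2). By the infinitesimal lifting property, $\phi$ extends
uniquely to a lifting of the $p$'th power map on each such
$\cB$-algebra. Thus a lift of $B$ gives functorial lifts of all finite
\'etale $B$-algebras.

We lift $\F_p[x]\subset\F_p((x^{-1}))$ to
$$\Z_p\langle x\rangle\subset
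\cE:=\varprojlim_m\,(\Z/p^m)((x^{-1})),\qquad \phi(f(x))=f(x^p).$$
Let $\cB_K$ be the resulting lift of $\cO_{K,S}$. The group $G$ acts
on it and commutes with $\phi$. The ring
$\cE_K=\cB_K\otimes_{\Z_p\langle x\rangle}\cE$ is finite \'etale over
$\cE$ and reduces to $\prod_{w\in S(K)}K_w$, so it is a product of
lifts of the completions $K_w$. For $m\geq1$ put
$$P_{K,m}=\cE_K/(\cB_K+p^m\cE_K),\qquad
H_{K,m}=\ker(1-\phi\mid P_{K,m}).$$

By Lemma \ref{l:free} and completeness, $\cB_K$ is free of rank $r$
over $R\langle x\rangle$. Choose a basis and write the elements of
$\cB_K$ and $\cE_K$ as column vectors. There is then a matrix
$C(x)\in M_r(R\langle x\rangle)$ with $\phi(f)=C(x)f(x^p)$, and hence
\begin{equation}\label{e:phin}
\phi^n(f)=C_n(x)f(x^{p^n}),\qquad
C_n(x)=C(x)C(x^p)\cdots C(x^{p^{n-1}}).
\end{equation}
In these coordinates
\begin{equation}\label{e:coord}
P_{K,m}=R_m((x^{-1}))^r/R_m[x]^r.
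\end{equation}

Let $U_N\subset P_{K,m}$ be the image of $x^{-N-1}R_m[[x^{-1}]]^r$.
The quotient $V_N=P_{K,m}/U_N$ is free of rank $rN$ over $R_m$.
Suppose that $N$ is at least the degree of the polynomial matrix
$C(x)\bmod p^m$. Since $p(N+1)-N\geq N+2$, we have
$\phi(U_N)\subset U_{N+1}$. Therefore $1-\phi$ is bijective on $U_N$,
with inverse $\sum_{i\geq0}\phi^i$, and
\begin{equation}\label{e:HV}
H_{K,m}\simeq\ker(1-\phi\mid V_N).
\end{equation}
Also, $\phi$ is zero on $U_N/U_{N+1}$, so the polynomial
$\det_{R_m}(1-u\phi\mid V_N)$ does not depend on the choice of such an
$N$. These polynomials are then compatible as $m$ varies, and they
define a series $D(u)\in1+uR\langle u\rangle$.

\subsection{The trace formula of Dwork}

Let $n_v$ be the degree over $\F_p$ of the residue field at $v$, and
put
$$Z(u)=\prod_{v\notin S}(1-\sigma_vu^{n_v})^{-1}\in R[[u]].$$

\begin{lemma}\label{l:dwork}
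We have $D(u)=Z(u)\cdot D(pu)\cdot\det(1-puC(0))$.
\end{lemma}

\begin{proof}
Write $c_n(x)=\tr C_n(x)=\sum_{i\geq0}c_{n,i}x^i$. By (\ref{e:phin}),
the diagonal block of $\phi^n$ on $V_N$ which belongs to $x^{-j}$ is
the coefficient of $x^{(p^n-1)j}$ in $C_n(x)$. Newton's identities,
applied modulo each $p^m$ with $N$ large, give
$$-u\frac{D'(u)}{D(u)}=\sum_{n\geq1}t_nu^n,\qquad
t_n=\sum_{j\geq1}c_{n,(p^n-1)j}.$$
Let $W$ be the ring of Witt vectors of $\overline\F_p$, and let $a$
run through the $p^n$ solutions of $a^{p^n}=a$ in $W$. The sum
$\sum_{a\neq0}a^i$ equals $p^n-1$ if $p^n-1$ divides $i$, and $0$
otherwise. Hence
\begin{equation}\label{e:first}
\sum_a c_n(a)=(p^n-1)t_n+p^n\tr(C(0)^n).
\end{equation}

We compute the left side in a second way. Consider the fibre
$\cB_K\otimes_{\Z_p\langle x\rangle}W\simeq W[G]^r$ at $x=a$. As
$a^{p^n}=a$, the map $\phi^n\otimes1$ is well defined on it, and its
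trace over $W[G]$ is $c_n(a)$. Being finite \'etale over $W$, the
fibre is the ring of $W$-valued functions on the set of homomorphisms
$\omega:\cO_{K,S}\to\overline\F_p$ with $\omega(x)=a\bmod p$. The
operators are given by
$$(\phi^nf)(\omega)=f(\omega^{p^n}),\qquad
(gf)(\omega)=f(\omega\circ g).$$
The $G$-orbits in this set are free, and are indexed by the
restrictions $\eta=\omega|_{\cO_{k,S}}$. So the fibre is a direct sum
of free $W[G]$-modules of rank one, one for each $\eta$, and $\phi^n$
permutes the summands. Let $v$ be the place given by $\ker\eta$. The
summand of $\eta$ is preserved if and only if $\eta^{p^n}=\eta$, that
is, $n_v\mid n$. In that case
$\omega^{p^n}=\omega\circ\sigma_v^{n/n_v}$, and $\phi^n$ acts on the
summand as $\sigma_v^{n/n_v}$. As $a$ varies, each $v\notin S$ with
$n_v\mid n$ arises from exactly $n_v$ homomorphisms $\eta$. Therefore
\begin{equation}\label{e:second}
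\sum_a c_n(a)=\sum_{v\notin S,\ n_v\mid n}n_v\,\sigma_v^{n/n_v},
\end{equation}
which is the coefficient of $u^n$ in $uZ'(u)/Z(u)$.

By (\ref{e:first}) and (\ref{e:second}), the two sides of the asserted
identity have the same logarithmic derivative. Both have constant term
$1$ and $R$ has no $\Z$-torsion, so they are equal.
\end{proof}

We write $\Fitt$ for the initial Fitting ideal. It commutes with base
change, and for the cokernel of a square matrix it is generated by the
determinant.

\begin{corollary}\label{c:fitt}
The module $H_{K,m}$ is finite, and
$\Fitt_{R_m}(H_{K,m}^\vee)=\theta_{K/k,S,T}R_m$.
\end{corollary}

\begin{proof}
Let $q=p^e$. By (\ref{e:Theta}) and Lemma \ref{l:dwork},
$$D(u)\prod_{v\in T}(1-\sigma_v(pu)^{n_v})
=\Theta^\#_{K/k,S,T}(u^e)\cdot D(pu)\cdot\det(1-puC(0)).$$
Every factor lies in $R\langle u\rangle$, so we may put $u=1$. The
factors involving $pu$ become elements of $1+pR\subset R^\times$.
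Hence $D(1)^\#R=\theta_{K/k,S,T}R$.

The pairing for which $G$ is an orthonormal basis identifies
$R_m^\vee$ with $R_m$, and the adjoint of multiplication by $\lambda$
is multiplication by $\lambda^\#$. So if $A$ is the matrix of $1-\phi$
on $V_N$, then by (\ref{e:HV}) the module $H_{K,m}^\vee$ is the
cokernel of the transpose of $A^\#$. Its determinant is
$D(1)^\#\bmod p^m$.
\end{proof}

\section{The class groups}\label{s:class}

We now show that $H_{K,m}^\vee$ is built from the ideal class group
$\Cl_{K,S}$ of $\cO_{K,S}$ and from the places over $S$. We then pass
to the limit, and finally we examine the effect of extending the
constants. A subscript $v$ on a Galois group indicates the
decomposition group.

\subsection{The Artin--Schreier--Witt sequence}

The following lemma is classical. We include the proof for our lifts.

\begin{lemma}\label{l:asw}
Let $\cB$ be a lift of a field or Dedekind domain $B$. Let $\pi_B$ be
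the Galois group of the maximal separable extension of the fraction
field of $B$ which is unramified over $B$. There is an exact sequence
$$0\lra\Z/p^m\lra\cB/p^m\xrightarrow{\ \phi-1\ }\cB/p^m\lra
\Hom_{cont}(\pi_B,\Z/p^m)\lra0.$$
It is functorial for maps of lifts which are injective modulo $p$, and
is compatible with multiplication by $p$ from level $m$ to level
$m+1$.
\end{lemma}

\begin{proof}
Let $B'$ run through the integral closures of $B$ in the finite Galois
subextensions, and let $E$ be the union of their lifts. We claim that
$$0\lra\Z/p^m\lra E/p^m\xrightarrow{\ \phi-1\ }E/p^m\lra0$$
is exact, that $(E/p^m)^{\pi_B}=\cB/p^m$, and that
$H^1(\pi_B,E/p^m)=0$. For $m=1$ the first claim holds because
$X^p-X=b$ defines an \'etale extension, and the second by Galois
theory. The third is the additive Theorem 90, which applies because
each $B'$ has an element of trace $1$. All three follow for every $m$
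by induction, using $0\to E/p\to E/p^{m+1}\to E/p^m\to0$.

Taking $\pi_B$-invariants gives the sequence of the lemma. Its last
map sends $\phi(y)-y$, where $y\in E/p^m$, to the character
$\tau\mapsto\tau y-y$. This formula gives the compatibilities, since a
map of lifts as in the statement extends to the rings $E$.
\end{proof}

\begin{corollary}\label{c:four}
There is an exact sequence of $R_m$-modules
$$0\lra\Cl_{K,S}/p^m\lra H_{K,m}^\vee\lra
\bigoplus_{v\in S}(\Z/p^m)[G/G_v]\lra\Z/p^m\lra0.$$
\end{corollary}

\begin{proof}
Let $\phi-1$ act on $0\to\cB_K/p^m\to\cE_K/p^m\to P_{K,m}\to0$. The
snake lemma, with Lemma \ref{l:asw} for $\cO_{K,S}$ and for each
$K_w$, gives the exact sequence of $G$-modules
$$0\lra\Z/p^m\lra\prod_{w\in S(K)}\Z/p^m\lra H_{K,m}\lra Y\lra0.$$
Here $Y$ is the group of $\Z/p^m$-valued Galois characters of $K$
which are unramified outside $S(K)$ and trivial on the decomposition
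groups at $S(K)$. By class field theory $Y=\Hom(\Cl_{K,S},\Z/p^m)$.
Now take duals.
\end{proof}

\subsection{The module $\nabla$}\label{subs:nabla}

Put $\Cl_{k_\infty,S}=\varprojlim\,(\Cl_{k_n,S}\otimes\Z_p)
=\varprojlim\Cl_{k_n,S}/p^n$, the limits being taken over the norms.

\begin{lemma}\label{l:nabla}
If $S$ is admissible, there are a finitely generated
$\Lambda_\Gamma$-module $\nabla$ with
$\Fitt_{\Lambda_\Gamma}(\nabla)=(\theta_{k_\infty/k,S,T})$ and an
exact sequence
$$0\lra\Cl_{k_\infty,S}\lra\nabla\lra
\bigoplus_{v\in S}\Z_p[[\Gamma/\Gamma_v]]\lra\Z_p\lra0.$$
\end{lemma}

\begin{proof}
Write $\Lambda_n=(\Z/p^n)[\Gamma_n]=\Lambda_\Gamma/I_n$,
$P_n=P_{k_n,n}$ and $H_n=H_{k_n,n}$. For $l\geq n$, the inclusion
$\cE_{k_n}\subset\cE_{k_l}$ multiplied by $p^{l-n}$ induces a map
$P_n\to P_l$ which commutes with $\phi$ and $\Gamma$.

Let $\Delta=\Gal(k_l/k_n)$ and $\nu=\sum_{g\in\Delta}g$. We have
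$\cB_{k_n}=\cB_{k_l}^\Delta$, by completeness and the same equality
for the reductions. So $\nu$ carries a basis of $\cB_{k_l}$, as in
Section \ref{subs:matrix}, to a basis of $\cB_{k_n}$. In the
corresponding coordinates (\ref{e:coord}), our map acts on each
coefficient by $p^{l-n}\nu:\Lambda_n\to\Lambda_l$, which is an
isomorphism onto the annihilator of $I_n$. Hence it identifies $P_n$
and $H_n$ with the submodules of $P_l$ and $H_l$ killed by $I_n$.

Put $\nabla=\varprojlim H_n^\vee$. Since $I_n^\#=I_n$, duality gives
$\nabla/I_n\nabla=H_n^\vee$. By Nakayama's lemma the compact module
$\nabla$ is finitely generated, and by Corollary \ref{c:fitt}
$$\Fitt_{\Lambda_\Gamma}(\nabla)+I_n=(\theta_{k_\infty/k,S,T})+I_n
\quad\text{for all } n.$$
The $I_n$ form a basis of neighbourhoods of $0$ and every ideal of
$\Lambda_\Gamma$ is closed, so the Fitting ideal is as stated.

The exact sequence is the limit of the sequences of finite groups in
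Corollary \ref{c:four}. The transition maps are the norms on the class
groups, these being dual to restriction of Galois characters, and the
natural projections on the last two terms.
\end{proof}

\subsection{The constant field extension}

The next two lemmas hold for any $S$.

\begin{lemma}\label{l:contains}
If $k^c\subset k_\infty$, then
$\Cl_{k_\infty,p}\simeq\Cl_{k_\infty,S}$.
\end{lemma}

\begin{proof}
For a layer $K$, let $\fW_K$ be the full divisor class group tensored
with $\Z_p$. We have exact sequences of compact groups
\begin{gather*}
0\lra\Cl_{K,p}\lra\fW_K\xrightarrow{\ \deg\ }\Z_p,\\
\bigoplus_{w\in S(K)}\Z_p\,w\lra\fW_K\lra\Cl_{K,S}\otimes\Z_p\lra0.
\end{gather*}
The norm from a higher layer $K'$ acts on the term $\Z_p$ by the
degree of the extension of constant fields, and it sends a place
$w'\mid w$ to $w$ times the residue degree. As $K'$ grows, these
degrees become divisible by arbitrarily high powers of $p$. So the
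terms $\Z_p$ and $\bigoplus\Z_p\,w$ have projective limit zero, and
both modules of the lemma are isomorphic to $\varprojlim\fW_K$.
\end{proof}

Suppose now that $k^c\not\subset k_\infty$, and put
$k'_\infty=k_\infty k^c$. The group $\Gamma'=\Gal(k'_\infty/k)$ is
open in $\Gamma\times\Gal(k^c/k)$, hence isomorphic to $\Z_p^{d+1}$.
Let $\xi$ be a topological generator of
$\Xi=\Gal(k'_\infty/k_\infty)\simeq\Z_p$ and let $s=\xi-1$, so that
$\Lambda_\Gamma=\Lambda_{\Gamma'}/(s)$.

\begin{lemma}\label{l:descent}
If $\Cl_{k'_\infty,p}$ is finitely generated and torsion over
$\Lambda_{\Gamma'}$, then so is $\Cl_{k_\infty,p}$ over
$\Lambda_\Gamma$, and $\chi_\Gamma(\Cl_{k_\infty,p})$ is the image of
$\chi_{\Gamma'}(\Cl_{k'_\infty,p})$.
\end{lemma}

\begin{proof}
Let $K$ be a layer of $k_\infty$ containing $k_\infty\cap k^c$, so
that $\Xi\simeq\Gal(Kk^c/K)$. Let $L/K$ be the constant extension of
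degree $p^m$. We claim that
$$0\lra\Cl_{K,p}\lra\Cl_{L,p}\xrightarrow{\ s\ }\Cl_{L,p}
\xrightarrow{\ \mathbf N_{L/K}\ }\Cl_{K,p}\lra0$$
is exact. Since the group of non-zero constants has order prime to
$p$, we have the exact sequence
$$0\lra L^\times\otimes\Z_p\lra\Div^0_L\otimes\Z_p\lra\Cl_{L,p}\lra0.$$
As $L/K$ is unramified, the invariant divisors of $L$ are the divisors
of $K$. So Theorem 90 gives $\Cl_{L,p}^\Xi=\Cl_{K,p}$. A divisor class
of degree zero of $K$ has trivial Artin symbol in $L/K$. It is
therefore the norm of a class of $L$, necessarily of degree zero. Thus
$\mathbf N_{L/K}$ is onto, and exactness at the remaining term follows
by counting.

When $m$ increases by one, the norm acts on the first term by $p$ and
on the last term by the identity. Write $M=\Cl_{k'_\infty,p}$. Taking
the limit over $m$ and then over $K$, we obtain the exact sequence
$$0\lra M\xrightarrow{\ s\ }M\lra\Cl_{k_\infty,p}\lra0.$$

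The rest is an easy case of a general specialization formula
(\cite{bbl}, Proposition 1.1), and we give the argument. Let $\wp$ be
a prime of height one of $\Lambda_\Gamma$, and let $\mathfrak P$ be
its inverse image in $\Lambda_{\Gamma'}$. The localization of
$\Lambda_{\Gamma'}$ at $\mathfrak P$ is regular of dimension two, and
$s\in\mathfrak P$ is injective on $M_{\mathfrak P}$. By the
Auslander--Buchsbaum formula $M_{\mathfrak P}$ has projective
dimension at most one. Being torsion, it is the cokernel of an
injective square matrix $A$, and $\det A$ generates
$\chi_{\Gamma'}(M)_{\mathfrak P}$. The matrix $A\bmod s$ has cokernel
$(M/sM)_\wp$, and by the snake lemma it is still injective. So $M/sM$
is torsion, and $\det A\bmod s$ generates $\chi_\Gamma(M/sM)_\wp$. The
two principal ideals in the lemma thus agree at every $\wp$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:end}

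Assume first that $k^c\subset k_\infty$. Choose an admissible set
$\tilde S\supset S$ by Lemma \ref{l:adm}. Adding a place $v$ to $T$
multiplies the Stickelberger element by the unit $1-[v]q^{\deg v}$.
The ideal which it generates is therefore independent of $T$, and we
may suppose that $T\cap\tilde S=\emptyset$. By (\ref{e:Theta}),
\begin{equation}\label{e:enlarge}
\theta_{k_\infty/k,\tilde S,T}
=\theta_{k_\infty/k,S,T}\prod_{v\in\tilde S\setminus S}(1-[v]).
\end{equation}
This element is not zero, because its image in
$\Z_p[[\Gal(k^c/k)]]=\Z_p[[\Fr-1]]$ is
$\Theta_{k/k,\tilde S,T}(\Fr)$, a non-zero polynomial in $\Fr$.

Let $\nabla$ be the module attached to $\tilde S$ in Lemma
\ref{l:nabla}. Its Fitting ideal is principal and non-zero. Hence
$\nabla$ is torsion, and localization at the primes of height one
shows that $\chi_\Gamma(\nabla)=(\theta_{k_\infty/k,\tilde S,T})$. By
Lemma \ref{l:contains} we may regard $\Cl_{k_\infty,p}$ as a submodule
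of $\nabla$, so it is finitely generated and torsion. As
characteristic ideals are multiplicative, Lemma \ref{l:nabla} gives
\begin{equation}\label{e:chars}
(\theta_{k_\infty/k,\tilde S,T})\cdot\chi_\Gamma(\Z_p)
=\chi_\Gamma(\Cl_{k_\infty,p})\cdot
\prod_{v\in\tilde S}\chi_\Gamma(\Z_p[[\Gamma/\Gamma_v]]).
\end{equation}

Since $k^c\subset k_\infty$, every place has an infinite residue field
extension in $k_\infty$. If $v$ is unramified, then $[v]\neq1$ and
$\Z_p[[\Gamma/\Gamma_v]]=\Lambda_\Gamma/(1-[v])$. If $v$ is ramified,
its inertia group is infinite as well, so $\Gamma_v$ has rank at least
two. The ring $\Z_p[[\Gamma/\Gamma_v]]$ then has dimension at most
$\dim\Lambda_\Gamma-2$, and its characteristic ideal is $(1)$. Using
(\ref{e:enlarge}) to cancel the factors at $\tilde S\setminus S$ in
(\ref{e:chars}), we find
$$(\theta_{k_\infty/k,S,T})\cdot\chi_\Gamma(\Z_p)
=\chi_\Gamma(\Cl_{k_\infty,p})\cdot\prod_{v\in S_0}(1-[v]).$$
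If $d\geq2$, then $S_0\neq S$ and $\chi_\Gamma(\Z_p)=(1)$. If $d=1$,
then $k_\infty=k^c$, $S_0=S$ and $\chi_\Gamma(\Z_p)=(1-\Fr)$. In both
cases this is the required formula.

Now assume that $k^c\not\subset k_\infty$. Then $S_0\neq S$, and the
same places ramify in $k_\infty$ and in $k'_\infty=k_\infty k^c$. By
the first case, $\Cl_{k'_\infty,p}$ is finitely generated and torsion,
and
$$(\theta_{k'_\infty/k,S,T})
=\chi_{\Gamma'}(\Cl_{k'_\infty,p})\cdot\prod_{v\in S_0}(1-[v])$$
in $\Lambda_{\Gamma'}$. The projection to $\Lambda_\Gamma$ sends
$\theta_{k'_\infty/k,S,T}$ to $\theta_{k_\infty/k,S,T}$ and the
product to $\delta$. The Main Theorem now follows from Lemma
\ref{l:descent}. \qed

\begin{thebibliography}{BCKU}

\bibitem[An]{and} G.~W. Anderson, \emph{An elementary approach to
$L$-functions mod $p$}, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem[BBL]{bbl} A. Bandini, F. Bars and I. Longhi,
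\emph{Characteristic ideals and Iwasawa theory}, New York J. Math.
\textbf{20} (2014), 759--778.

\bibitem[BP]{bp} W. Bley and C.~D. Popescu, \emph{Geometric main
conjectures in function fields}, arXiv:2209.02440.

\bibitem[BCKU]{bcku} J. Booher, B. Cais, J. Kramer-Miller and
J. Upton, \emph{Iwasawa theory of Frobenius-torsion class group
schemes}, arXiv:2407.13966.

\bibitem[Bu]{burns} D. Burns, \emph{Congruences between derivatives of
geometric $L$-functions}, with an appendix by D. Burns, K.~F. Lai and
K.-S. Tan, Invent. Math. \textbf{184} (2011), 221--256.

\bibitem[Cr]{crew} R. Crew, \emph{$L$-functions of $p$-adic characters
and geometric Iwasawa theory}, Invent. Math. \textbf{88} (1987),
395--403.

\bibitem[Dw]{dwork} B. Dwork, \emph{On the rationality of the zeta
function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960),
631--648.

\bibitem[EK]{ek} M. Emerton and M. Kisin, \emph{Unit $L$-functions and
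a conjecture of Katz}, Ann. of Math. \textbf{153} (2001), 329--354.

\bibitem[GP]{gp} C. Greither and C.~D. Popescu, \emph{The Galois
module structure of $\ell$-adic realizations of Picard $1$-motives and
applications}, Int. Math. Res. Not. (2012), 986--1036.

\bibitem[Gr]{gross} B.~H. Gross, \emph{On the values of abelian
$L$-functions at $s=0$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math.
\textbf{35} (1988), 177--197.

\bibitem[EGA]{ega} A. Grothendieck, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math.
IH\'ES \textbf{32} (1967).

\bibitem[Ka]{katz} N.~M. Katz, \emph{Travaux de Laumon}, S\'eminaire
Bourbaki 1987/88, Ast\'erisque \textbf{161--162} (1988), 105--132.

\bibitem[Ke]{ked} K.~S. Kedlaya, \emph{\'Etale covers of affine spaces
in positive characteristic}, arXiv:math/0207150.

\bibitem[KLT]{klt} K.-L. Kueh, K.~F. Lai and K.-S. Tan, \emph{On
Iwasawa theory over function fields}, arXiv:math/0701060.

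\bibitem[LLTT]{lltt} K.~F. Lai, I. Longhi, K.-S. Tan and F. Trihan,
\emph{The Iwasawa main conjecture of constant ordinary abelian
varieties over function fields}, arXiv:1406.6125.

\bibitem[LW]{lw} C. Liu and D. Wan, \emph{$T$-adic exponential sums
over finite fields}, Algebra Number Theory \textbf{3} (2009),
489--509.

\bibitem[Tae]{tae} L. Taelman, \emph{Special $L$-values of Drinfeld
modules}, Ann. of Math. \textbf{175} (2012), 369--391.

\bibitem[Tat]{tate} J. Tate, \emph{Les conjectures de Stark sur les
fonctions $L$ d'Artin en $s=0$}, Progr. Math. \textbf{47},
Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
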